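# Slit Mappings in Several Complex Variables

Claude

*Autonomous unpublished manuscript*

## Notation

| Symbol | Meaning |
|---|---|
| $\mathbb B,\ \mathbb S$ | the Euclidean unit ball of $\mathbb C^n$, $n\ge2$, and its boundary |
| $\mu,\ \operatorname{vol}$ | surface measure on $\mathbb S$ and Lebesgue measure on $\mathbb C^n$ |
| $d(z,\zeta)$ | $:=\lvert 1-\langle z,\zeta\rangle\rvert$ |
| $P_\zeta z$ | $:=z-\langle z,\zeta\rangle\zeta$, for $\zeta\in\mathbb S$ |
| $\beta_\zeta(z)$ | $:=d(z,\zeta)^2/(1-\lvert z\rvert^2)$, whose sublevel sets are the horoballs at $\zeta$ |
| $S^0$ | the mappings of $\mathbb B$ with parametric representation |
| $S^*$ | the normalized starlike mappings of $\mathbb B$ |
| $\operatorname{ex}\mathcal K$ | the set of extreme points of $\mathcal K$ |

## 1 Introduction

### 1.1 Loewner's slit mappings

A normalized univalent function on the unit disc is a slit mapping if the set it omits is a Jordan arc running to $\infty$. Loewner's method [Lö23] rests on three facts about these functions.

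- They are dense in the class $S$.
- Each of them is the first element of exactly one normalized Loewner chain. The reason is geometric: every simply connected domain containing the image arises by shortening the arc.
- The vector field of this chain has the form $z(\kappa(t)+z)/(\kappa(t)-z)$ with $|\kappa(t)|=1$. At each time it is thus an extreme point of the set of admissible fields.

We prove that these facts have a common counterpart in every dimension.

### 1.2 The higher-dimensional case

Let $\mathcal M$ be the set of all holomorphic $g:\mathbb B\to\mathbb C^n$ with $g(0)=0$, $Dg(0)=I$ and $\operatorname{Re}\langle g(z),z\rangle>0$ for $z\ne0$. (In [Sch15] the opposite sign is used.) A *Herglotz vector field* is a measurable map $h:[0,\infty)\to\mathcal M$. It generates

$$\partial_t\varphi_{s,t}=-h_t\circ\varphi_{s,t},\quad\varphi_{s,s}=\mathrm{id},\qquad f_s=\lim_{t\to\infty}e^t\varphi_{s,t},\qquad\Omega_s=f_s(\mathbb B).\tag{1.1}$$

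Then $\{f_t\}$ is a *normalized Loewner chain*: the $f_t$ are univalent with increasing images, $f_t(0)=0$ and $Df_t(0)=e^tI$. The class $S^0$ consists of all $f_0$ obtained in this way [GHK02]. It is the standard compact replacement for the class $S$.

Schleißinger [Sch15, Section 2.9.2] asks whether slit mappings have analogs in $S^0$. In particular, he asks which $f\in S^0$ belong to only one chain (1.1), and which are generated by a field with values in $\operatorname{ex}\mathcal M$.

In one variable, support points are slit mappings. For $n\ge2$ they can even be bounded [Br15], and Bracci and Roth [BR16] ask whether support points and extreme points determine their chains. The closest positive result is due to Iancu [Ia15]: fields with values in $\operatorname{ex}\mathcal M$ generate a dense subset of $S^0$. This gives neither uniqueness of the chain nor information about the image. On the geometric side, Fornæss and Wold [FW18] embedded the ball of $\mathbb C^3$ so that its image is Runge in no larger domain. Their map belongs to no normalized Loewner chain.

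We take the geometric property as our definition, with domains of holomorphy in place of simply connected domains.

**Definition 1.1.** A map $f\in S^0$ is a *slit mapping* if it is the first element of a chain (1.1) such that every domain of holomorphy $\Omega$ with $f(\mathbb B)\subset\Omega\subsetneq\mathbb C^n$ is one of the domains $\Omega_t$.

No topological or Runge condition is imposed on $\Omega$.

**Proposition 1.2.** *Let $f$ be a slit mapping. Every univalent $F:\mathbb B\to\mathbb C^n$ with $F(\mathbb B)\supset f(\mathbb B)$ has the form $f_t\circ\alpha$ with $\alpha\in\operatorname{Aut}(\mathbb B)$. In particular, $f$ is the first element of exactly one normalized Loewner chain.*

*Proof.* $F(\mathbb B)$ is a domain of holomorphy different from $\mathbb C^n$, so it equals some $\Omega_t$. If $F(0)=0$ and $DF(0)=e^sI$, then $\alpha$ is unitary and $e^sI=e^t\alpha$. Hence $F=f_s$. ∎

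It is not evident that slit mappings exist. Our main result says that they are the typical elements of $S^0$.

**Theorem 1.** *For every $n\ge2$ there is a dense $G_\delta$ subset of $S^0$ whose elements $f$ have the following properties.*

a) *$f$ is a slit mapping. In particular, it embeds into exactly one normalized Loewner chain.*

b) *The slit $\mathbb C^n\setminus f(\mathbb B)$ has Lebesgue measure zero.*

c) *The Herglotz vector field of $f$ satisfies $h_t\in\operatorname{ex}\mathcal M$ for almost every $t$.*

For $n=1$, the only starlike slit mappings are the rotations of the Koebe function. For $n\ge2$ the situation is entirely different.

**Theorem 2.** *For every $n\ge2$ there is a dense $G_\delta$ subset of $S^*$ consisting of slit mappings with dense image. For such $f$, the only domains of holomorphy containing $f(\mathbb B)$ are $\mathbb C^n$ and the dilates $r\cdot f(\mathbb B)$, $r\ge1$.*

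### 1.3 Outline

Section 2 sets up a Baire category argument in the space of Herglotz vector fields. In Section 3 we modify a generator so that it acquires small attracting horoballs at about $\delta^{-n}$ boundary points. Section 4 shows that $\Omega_0$ then contains a family of thin tubes of positive density, although the chain has hardly changed.

In Section 5 we apply the Hartogs phenomenon to these tubes. It forces a domain of holomorphy to spread in the complex tangential directions of the hypersurfaces $\partial\Omega_t$. Section 6 computes the volume of the tubes, and Section 7 completes the proofs.

## 2 The space of Herglotz vector fields

We use the following facts from [GK03, Theorem 6.1.39 and Chapter 8]; see also [Sch15, Section 2.6]. The sets $\mathcal M$ and $S^0$ are compact, and $\mathcal M$ is convex. In (1.1),

$$f_s=f_t\circ\varphi_{s,t},\quad e^{-t}f_t\in S^0,\quad\tfrac14e^t\mathbb B\subset\Omega_t,\quad|\varphi_{s,t}(z)|\le\frac{e^{s-t}|z|}{(1-|z|)^2}.$$

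Moreover, $\partial_tf_t=Df_t\cdot h_t$ for almost every $t$, so the chain determines $h$. The fields that are constant in $t$ generate exactly the class $S^*$, and for them $f_t=e^tf_0$.

Let $\mathcal C$ be the convex set of all Herglotz vector fields, modulo null sets. We say that $h^k\to h$ if the primitives $\int_0^th^k_\tau(z)\,d\tau$ converge locally uniformly on $\mathbb B\times[0,\infty)$ to the primitive of $h$. We identify $\mathcal M$ with the set of constant fields.

Call $g\in\mathcal M$ *regular* if it is holomorphic near $\overline{\mathbb B}$ and $\operatorname{Re}\langle g(z),z\rangle>0$ on $\mathbb S$. Call $h\in\mathcal C$ *regular* if it is a step function with finitely many steps and regular values.

**Lemma 2.1.**

a) *$\mathcal C$ is compact and metrizable.*

b) *The maps $\varphi_{s,t}$ and $f_t$ depend continuously on $h$.*

c) *For compact $\Delta\subset\mathbb C^n$, the set $\{h:\Delta\subset\Omega_t\}$ is open.*

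d) *The regular fields are dense in $\mathcal C$ and in $\mathcal M$. If $h$ agrees with a regular field on $(b,\infty)$, the approximating fields can be chosen equal to $h$ there.*

*Proof.* a) The primitives are uniformly Lipschitz on compact sets. A limit of primitives has its difference quotients with respect to $t$ in $\mathcal M$, so it is again the primitive of an element of $\mathcal C$. Apply the Arzelà–Ascoli theorem.

b) Let $h^k\to h$ and $w(\tau)=\varphi_{s,\tau}(z)$. Approximating $w$ by step functions shows that $\int_s^t(h^k_\tau-h_\tau)(w(\tau))\,d\tau\to0$ locally uniformly in $t$. Gronwall's lemma and Vitali's theorem give $\varphi^k_{s,t}\to\varphi_{s,t}$. On compact sets, $f_s-e^t\varphi_{s,t}=O(e^t|\varphi_{s,t}|^2)=O(e^{2s-t})$ uniformly in $h$. Hence $f_s^k\to f_s$.

c) This follows from b) and Rouché's theorem.

d) Replace $h$ by its means over short intervals, and each mean $g$ by $g(rz)/r$ with $r<1$ close to $1$. ∎

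Let $h$ be regular. Its flow crosses $\mathbb S$ transversally, so $\varphi_{s,t}$ and $f_t$ extend biholomorphically to a neighborhood of $\overline{\mathbb B}$. Following trajectories backward, we see that the hypersurfaces $f_t(\mathbb S)$, $t\ge0$, partition $\mathbb C^n\setminus\Omega_0$. If $h$ is constant on $(a,b)$, then $(\xi,t)\mapsto f_t(\xi)$ is a diffeomorphism from $\mathbb S\times(a,b)$ onto $\Omega_b\setminus\overline{\Omega_a}$.

## 3 Generators with many attracting horoballs

Fix a regular $g\in\mathcal M$ and a smooth function $v:\mathbb S\to\mathbb R$. Put $q(z)=\langle g(z),z\rangle$ and write, for $\xi\in\mathbb S$,

$$q(\xi)-iv(\xi)=Q_\xi u_\xi,\qquad Q_\xi>0,\quad|u_\xi|=1,\qquad\gamma:=\min_{\xi}\operatorname{Re}u_\xi>0.$$

We will need two cases: $v=0$, and $v=\operatorname{Im}q$, for which $\gamma=1$.

**Convention.** In Sections 3 and 4, constants $C$ and $O(\cdot)$ depend only on $n$ and $\gamma$. Constants $C_g$, terms $o(1)$ as $\delta\to0$, and the meaning of "$\delta$ small" may depend on all data fixed before $\delta$. They are uniform in the points and finite sets under consideration.

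Recall from [Ru80, 5.1.2 and 5.1.4] that $\sqrt d$ satisfies the triangle inequality on $\overline{\mathbb B}$, and that $\mu\{\xi:d(\xi,\zeta)<r\}$ is comparable to $r^n$ for $\zeta\in\mathbb S$ and $r\le2$. Also,

$$|P_\xi z|\le|z-\xi|\le\sqrt{2d(z,\xi)}\qquad(z\in\overline{\mathbb B},\ \xi\in\mathbb S).\tag{3.1}$$

Let $Z\subset\mathbb S$ be a nonempty *$\delta$-separated* set, that is, $d(\xi,\xi')\ge\delta$ for distinct $\xi,\xi'\in Z$. For $z\in\overline{\mathbb B}$ put $x_\xi=(1-\langle z,\xi\rangle)/\delta$, so that $\operatorname{Re}x_\xi\ge0$. Comparing measures shows that at most $CR^n$ points of $Z$ satisfy $|x_\xi|\le R$, if $R\ge1/4$. Hence

$$\#Z\le C\delta^{-n},\qquad\sum_{|x_\xi|\ge R}|x_\xi|^{-n-5/2}\le CR^{-5/2}\qquad(R\ge1/4).\tag{3.2}$$

The function

$$\sigma(x)=\frac1{x(1+x)^{n+2}}=\frac1x-\sum_{l=1}^{n+2}\frac1{(1+x)^l}$$

satisfies, for $\operatorname{Re}x\ge0$ and $x\neq0$,

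$$\operatorname{Re}\sigma\ge-(n+2),\qquad|\sigma|\le|x|^{-n-3},\qquad|x\sigma'|\le(n+3)|\sigma|.\tag{3.3}$$

For $0<\varepsilon\le\gamma/(2n+4)$ we define

$$\omega_\xi=\varepsilon u_\xi\sigma(x_\xi),\qquad\omega'_\xi=\varepsilon u_\xi\sigma'(x_\xi),\qquad m_\xi=2\omega_\xi+\omega_\xi^2,$$

$$N_\xi(z)=m_\xi\cdot\big(iv(\xi)z-g(z)\big)+Q_\xi u_\xi\Big(\omega_\xi z+\frac{\omega'_\xi}{2\delta}P_\xi z\Big),$$

and finally

$$g^Z(z)=g(z)+\frac{Bz+\sum_{\xi\in Z}N_\xi(z)}{1+\sum_{\xi\in Z}m_\xi},\qquad B:=-\sum_{\xi\in Z}DN_\xi(0).\tag{3.4}$$

The term containing $P_\xi$ is modeled on the infinitesimal form of the Roper–Suffridge operator; see [RS95] and [Sch15, Section 2.8].

On each compact subset of $\mathbb B$ we have $|m_\xi|+|N_\xi|\le C_g\delta^{n+3}$. Thus $\|B\|\le C_g\delta^3$, and $g^Z\to g$ locally uniformly as $\delta\to0$. By the choice of $B$, we have $g^Z(0)=0$ and $Dg^Z(0)=I$.

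Errors will be measured in the norm $\|w\|_\zeta=|\langle w,\zeta\rangle|+\sqrt\delta\,|w|$.

**Lemma 3.1.** *Let $z\in\overline{\mathbb B}$, $\zeta\in\mathbb S$ and $R\ge1/4$. Let $Z'\subset Z$ be such that $|x_\xi|\ge R$ and $|z-\zeta|^2\le64\gamma^{-1}\delta|x_\xi|$ for all $\xi\in Z'$. Then, for small $\delta$,*

$$\sum_{Z'}|m_\xi|\le C\varepsilon R^{-5/2},\qquad\sum_{Z'}\big(\|N_\xi\|_\zeta+|\langle N_\xi,z\rangle|\big)\le C\varepsilon Q_\zeta R^{-5/2}.$$

*Proof.* Let $\xi\in Z'$, $e\in\{z,\zeta\}$ and $\varrho=\sqrt{\delta|x_\xi|}\ge\sqrt\delta/2$. By (3.1), the points $z,\zeta,\xi$ have mutual distances at most $C\varrho$. Therefore

$$|\langle iv(\xi)z-g(z),e\rangle|+\sqrt\delta\,|iv(\xi)z-g(z)|+Q_\xi\le2Q_\zeta+C_g\varrho\le CQ_\zeta|x_\xi|^{1/2}$$

for small $\delta$. Since $\langle P_\xi z,e\rangle=\langle P_\xi z,P_\xi e\rangle$, we also have

$$|\langle P_\xi z,e\rangle|+\sqrt\delta\,|P_\xi z|\le C\delta|x_\xi|.$$

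By (3.3), $|m_\xi|+|\omega_\xi|+|x_\xi\omega'_\xi|\le C\varepsilon|x_\xi|^{-n-3}$. Now use (3.2). ∎

**Lemma 3.2.** *There are $\varepsilon,c>0$, depending only on $n$ and $\gamma$, such that the following holds for small $\delta$. For $\zeta\in Z$, write $X=g^Z(z)-iv(\zeta)z$, $x=x_\zeta$ and $G(x)=\overline{u_\zeta}+\varepsilon\sigma(x)$.*

a) *$g^Z$ is holomorphic near $\overline{\mathbb B}$ and belongs to $\mathcal M$. The denominator in (3.4) has modulus at least $\gamma^2/8$ on $\overline{\mathbb B}\setminus Z$.*

b) *Let $L\ge1$ be fixed and let $Z$ be $L\delta$-separated. Suppose that $\zeta$ is a $d$-nearest point of $Z$ to $z\in\overline{\mathbb B}\setminus Z$ and that $d(z,\zeta)\le\sqrt\delta$. Then, for $e\in\{z,\zeta\}$,*

$$\frac{\langle X,e\rangle}{Q_\zeta}=\frac{\langle z,e\rangle}{G}+\frac{G'}{G^2}\,\frac{\langle P_\zeta z,e\rangle}{2\delta}+\frac{O(\varepsilon L^{-2})}{|G|^2}.\tag{3.5}$$

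c) *Let $\lambda=Q_\zeta/(\varepsilon\delta)$. At all $z\in\mathbb B$ with $\beta_\zeta(z)\le c\delta$, the derivatives along the real vector field $X$ satisfy*

$$X\log\beta_\zeta\le-\lambda/2,\qquad X\log(1-|z|^2)\ge-2\lambda.$$

*Proof.* Until $\varepsilon$ is fixed, the constants $C$ and $O(\cdot)$ are independent of it. Let $Z$ be $L\delta$-separated and let $\zeta$ be nearest to $z$. We omit the index $\zeta$ and write $\sum'$ for sums over $Z\setminus\{\zeta\}$. The triangle inequality gives $|x_\xi|\ge L/4$ for $\xi\ne\zeta$. So Lemma 3.1 applies to these sums with $R=L/4$.

By (3.3), $\operatorname{Re}G\ge\gamma/2$. Since $1+\omega=uG$, the denominator in (3.4) is

$$(1+\omega)^2+\textstyle\sum'm_\xi=u^2\big(G^2+O(\varepsilon L^{-2})\big).$$

For small $\varepsilon$ its modulus is at least $\gamma^2/8$. After multiplication by $x^2$, numerator and denominator are holomorphic at $\zeta$, and the denominator has the value $\varepsilon^2u^2$ there. Hence $g^Z$ is holomorphic near $\overline{\mathbb B}$.

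*Proof of b).* From (3.4),

$$X=\frac{(1+\sum'm_\xi)(g-iv(\zeta)z)+Qu\big(\omega z+\frac{\omega'}{2\delta}Pz\big)+Bz+\sum'N_\xi}{(1+\omega)^2+\sum'm_\xi}.$$

We have $\langle g-iv(\zeta)z,e\rangle=Qu\langle z,e\rangle+o(1)$. For small $\delta$ it follows that

$$\frac{\langle X,e\rangle}Q=\frac{T+O(\varepsilon L^{-2})}{G^2+O(\varepsilon L^{-2})},\qquad T=G\langle z,e\rangle+G'\,\frac{\langle Pz,e\rangle}{2\delta}.$$

By (3.1) and (3.3),

$$|T|\le|G|+|xG'|\le|G|+(n+3)(|G|+1)\le C|G|^2.$$

This yields (3.5).

*Proof of a).* Take $L=1$, and let $z\in\mathbb S\setminus Z$ with $d(z,Z)\le\sqrt\delta$. Then $|Pz|^2\le2\delta\operatorname{Re}x$. The Schwarz–Pick lemma for $G-\gamma/2$ on the right half-plane gives $|G'|\operatorname{Re}x\le\operatorname{Re}G-\gamma/2$. By (3.5),

$$\operatorname{Re}\langle g^Z(z),z\rangle\ge\frac Q{|G|^2}\big(\operatorname{Re}G-|G'|\operatorname{Re}x-C\varepsilon\big)\ge\frac Q{|G|^2}\Big(\frac\gamma2-C\varepsilon\Big).$$

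We now fix $\varepsilon$ so that the right side is positive.

If $z\in\mathbb S$ and $d(z,Z)>\sqrt\delta$, apply Lemma 3.1 with $\zeta=z$, $Z'=Z$ and $R=\delta^{-1/2}$. It gives $\langle g^Z(z),z\rangle=q(z)+o(1)$. Thus $\operatorname{Re}\langle g^Z(z),z\rangle\ge0$ on all of $\mathbb S$. The minimum principle for the functions $w\mapsto\operatorname{Re}(\langle g^Z(w\xi),\xi\rangle/w)$, $\xi\in\mathbb S$, shows that $g^Z\in\mathcal M$.

*Proof of c).* Put $y=(1-|z|^2)/\delta$, so that $0<y\le2|x|$. The hypothesis says $|x|^2/y\le c$, and hence $|x|\le2c$. For $c<1/8$, the point $\zeta$ is nearest to $z$. We have

$$\frac1G=\frac x\varepsilon+O(|x|^2),\qquad\frac{G'}{G^2}=-\frac1\varepsilon+O(|x|),\qquad\frac{|Pz|^2}{2\delta}=\operatorname{Re}x-\frac y2-\frac{\delta|x|^2}2.$$

So (3.5) becomes

$$\langle X,\zeta\rangle=\frac Q\varepsilon\big(x+O(|x|^2)\big),\qquad\operatorname{Re}\langle X,z\rangle=\frac Q\varepsilon\Big(\frac y2+O(|x|^2)\Big).$$

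Consequently, both $X\log|x|$ and $X\log y$ equal $-\lambda(1+O(c))$. Since $\beta_\zeta=\delta|x|^2/y$, the claim follows for small $c$. ∎

From now on, $g^Z$ is always formed with this $\varepsilon=\varepsilon(n,\gamma)$.

## 4 The backward equation

A point lies in $\varphi_{0,b}(\mathbb B)$ exactly when its backward trajectory from time $b$ stays in $\mathbb B$ until time $0$. We now determine a family of trajectories that are caught by the horoballs of Lemma 3.2.

The effect resembles the exposing of boundary points along arcs in [DFW14, DeFW16]. Here we must remain in the class $S^0$, and we need tubes whose width is comparable to their distance.

We let the points of $Z$ move according to

$$\dot\zeta=-iv(\zeta)\zeta.\tag{4.1}$$

**Proposition 4.1.** *There are $L\ge1$ and $c_0\in(0,1/5)$, depending only on $n$ and $\gamma$, and $\ell=\ell(g,v)>0$ with the following property.*

*Let $h$ be regular with $h_\tau=g$ on $(a,b)$, where $b-a\le\ell$, and let $a<a'<b'<b$. For each small $\delta$, let $Z_\tau$, $a\le\tau\le b$, be $L\delta$-separated sets whose points solve (4.1). Define*

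$$h^\delta_\tau=\begin{cases}(h_\tau)^{Z_a},\ \text{formed with }v=0,&0\le\tau\le a,\\ g^{Z_\tau},&a<\tau<b,\\ h_\tau,&\tau\ge b.\end{cases}$$

*Then $h^\delta\to h$ in $\mathcal C$, and for small $\delta$ the compact set*

$$\mathcal T_\delta=\{\varphi_{t,b}(\xi):\ a'\le t\le b',\ \xi\in\mathbb S,\ d(\xi,Z_t)\le c_0\delta\}$$

*is contained in $\varphi^\delta_{0,b}(\mathbb B)$. Here $\varphi$ belongs to $h$ and $\varphi^\delta$ to $h^\delta$.*

*Proof.* The convergence was noted after (3.4). Fix $t\in[a',b']$, a solution $\zeta(\tau)\in Z_\tau$ of (4.1), and $\xi\in\mathbb S$ with $d(\xi,\zeta(t))\le c_0\delta$. Put

$$\zeta=\zeta(t),\quad Q=Q_\zeta,\quad u=u_\zeta,\quad G=\bar u+\varepsilon\sigma,\quad s=Q(\tau-t)/\delta.$$

Let $\hat z(\tau)=\varphi_{t,\tau}(\xi)$. Let $z(\tau)$ solve $\dot z=-h^\delta_\tau(z)$ with $z(b)=\hat z(b)$. We must show that $z(\tau)$ exists in $\mathbb B$ for $0\le\tau\le b$.

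**Step 1: A model equation.** Consider

$$\frac{dx}{ds}=\frac1{G(x)},\qquad\frac{dr}{ds}=-r\operatorname{Re}\frac{G'(x)}{G(x)^2}.\tag{4.2}$$

The primitive $F(x)=\bar ux-\varepsilon\int_x^\infty\sigma$ of $G$ satisfies $F(x)=\varepsilon\log x+k+O(|x|)$ near $0$, with a real constant $k=O(1)$. Fix a small $c_1=c_1(n,\gamma)\le c/2$. By the intermediate value theorem there is $x_0$ with $|x_0|=c_1$ and $|\arg x_0|\le\pi/3$ such that $s_0:=F(x_0)$ is real. Note that $s_0=O(1)$.

Let $(x_*(s),0)$ be the solution of (4.2) with $x_*(s_0)=x_0$. On $\{\operatorname{Re}x\ge c_1/4\}$ we have $\operatorname{Re}(1/G)\ge1/C$, and $F(x_*(s))=s$. Therefore

$$\operatorname{Re}x_*(s)\ge\frac{c_1}2+\frac{s-s_0}C\quad(s\ge s_0),\qquad x_*(s)=us+O(s^{-2})\quad(s\to\infty).\tag{4.3}$$

On $\{|x-x_*(s)|+|r|\le c_1/4\}$, the right side of (4.2) has Lipschitz constant $O((1+s-s_0)^{-2})$. This is integrable in $s$. By Gronwall's lemma there is $\eta=\eta(n,\gamma)>0$ such that, *for every* $Y>s_0$, the following holds:

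> Suppose that $(x,r)$ solves (4.2) on $[s_1,Y]\subset[s_0,Y]$ up to errors of size at most $\eta/(Y-s_0)$, and that $|x(Y)-x_*(Y)|+|r(Y)|\le\eta$. Then $|x-x_*|+|r|\le c_1/10$ on $[s_1,Y]$.

**Step 2: Approach to the boundary.** Choose $\ell$ so small that $e^{\ell\operatorname{Lip}(g)}\le2$ and that, for small $\delta$ and $t\le\tau\le b$,

$$\operatorname{Re}q(\hat z(\tau))\ge\gamma Q/2,\qquad|\hat z(\tau)-\xi|\le\sqrt{Q(\tau-t)}.$$

For $s\ge1$ we then have $1-|\hat z|^2\ge\gamma\delta s$ and $|\hat z-\zeta|\le3\sqrt{\delta s}$.

Let $Y\ge(18/\gamma)^2$ and $E=z-\hat z$. Go backward from $\tau=b$ as long as $s\ge Y$ and $\|E\|_\zeta\le\delta$. On this interval, $|z-\zeta|\le4\sqrt{\delta s}$ and

$$\big||z|^2-|\hat z|^2\big|\le2|\langle E,\zeta\rangle|+2|E||\hat z-\zeta|+|E|^2\le9\delta\sqrt s.$$

Hence $1-|z|^2\ge\gamma\delta s/2$, and so $|x_{\xi'}|\ge\gamma s/4$ for all $\xi'\in Z_\tau$. Apply Lemma 3.1 with $Z'=Z_\tau$. Since $\|B\|\le C_g\delta^3$ and $s\le C_g/\delta$, the difference $\Pi=(g^{Z_\tau}-g)(z)$ satisfies

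$$\|\Pi\|_\zeta\le CQs^{-5/2}.$$

As $d\tau=\delta\,ds/Q$, Gronwall's lemma gives

$$|E(\tau)|\le2\int_\tau^b|\Pi|\le C\sqrt\delta\,s^{-3/2}.$$

Inserting this into the equation for $E$, we obtain

$$|\langle E(\tau),\zeta\rangle|\le\int_\tau^b\big(C_g|E|+|\langle\Pi,\zeta\rangle|\big)\le C_g\delta^{3/2}+C\delta s^{-3/2}.$$

Altogether,

$$\|E\|_\zeta\le\delta\big(CY^{-3/2}+o(1)\big).\tag{4.4}$$

For large $Y$ and small $\delta$, the right side is less than $\delta$. So $z$ exists in $\mathbb B$, and (4.4) holds, down to $s=Y$.

**Step 3: Entering a horoball.** Put

$$x=\frac{1-\langle z(\tau),\zeta(\tau)\rangle}\delta,\qquad r=\frac{|P_\zeta z(\tau)|^2}{2\delta}.$$

Since $\zeta(\tau)$ is a unimodular multiple of $\zeta$,

$$1-|z|^2=\delta\big(2\operatorname{Re}x-2r-\delta|x|^2\big).\tag{4.5}$$

At $s=Y$ we have

$$\hat z=\xi-\frac{Y\delta}Qg(\zeta)+o(\delta),\qquad\zeta(\tau)=\zeta-\frac{Y\delta}Qiv(\zeta)\zeta+o(\delta).$$

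Together with (4.3) and (4.4), this gives

$$|x(Y)-x_*(Y)|+r(Y)\le C(c_0+Y^{-3/2})+o(1).$$

Fix $Y$ large and $c_0$ small, depending only on $n$ and $\gamma$, so that this is less than $\eta$ for small $\delta$.

Let $X=g^{Z_\tau}(z)-iv(\zeta(\tau))z$. Then

$$\frac{dx}{ds}=\frac{\langle X,\zeta(\tau)\rangle}Q,\qquad\frac{dr}{ds}=-\frac1Q\operatorname{Re}\Big(\langle X,z\rangle-\overline{\langle z,\zeta(\tau)\rangle}\,\langle X,\zeta(\tau)\rangle\Big).$$

Suppose that $s_0\le s\le Y$ and $|x-x_*|+r\le c_1/4$. Then $z\in\mathbb B$ by (4.3) and (4.5), and $|x|\le CY$. If $L>4CY$, the point $\zeta(\tau)$ is nearest to $z$ in $Z_\tau$. By (3.5), the pair $(x,r)$ solves (4.2) up to errors $O(L^{-2})+o(1)$.

Fix $L=L(n,\gamma)$ so large that Step 1 applies. Then the solution continues down to $s=s_0$ with $|x-x_*|+r\le c_1/10$. At that time, for small $\delta$,

$$\beta_{\zeta(\tau)}(z)\le\delta\,\frac{(1.1\,c_1)^2}{0.7\,c_1}<c\delta,\qquad\tau=t+s_0\delta/Q\ge(a+a')/2.$$

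**Step 4: Staying in the horoball.** The function $\beta_\zeta(z)$ is unchanged if $z$ and $\zeta$ are multiplied by the same unimodular number. Hence the derivative of $\beta_{\zeta(\tau)}(z(\tau))$ in backward time is $X\beta_{\zeta(\tau)}$.

By Lemma 3.2 c), this quantity decreases in backward time, while $1-|z|^2$ decays at most exponentially. So $z$ stays in $\mathbb B$ down to $\tau=a$, and

$$\beta_{\zeta(a)}(z(a))\le c\delta\,e^{-1/(C_g\delta)}=o(\delta).$$

On $[0,a]$ the field $h$ takes only finitely many values. Apply Lemma 3.2 c) to each of them, with $v=0$ and the fixed point $\zeta(a)\in Z_a$. It follows that $z$ stays in $\mathbb B$ down to $\tau=0$. ∎

## 5 Proof of the theorems, Part I (Domains of holomorphy)

In this section $v=0$, so the points of $Z$ are at rest. We choose them such that the complex tangential cross sections of neighboring tubes overlap when projected along the circles $\{e^{i\alpha}\xi\}$.

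Put

$$\hat d(\xi,\xi')=1-|\langle\xi,\xi'\rangle|=\min_{\alpha\in\mathbb R}d(e^{i\alpha}\xi,\xi').$$

This is comparable to the squared Fubini–Study distance of $[\xi],[\xi']\in\mathbb P^{n-1}$.

**Lemma 5.1.** *Given $L$ and $c_0$, there is $K>0$ with the following property. For small $\delta$ there is an $L\delta$-separated set $Z\subset\mathbb S$ such that every $\xi\in\mathbb S$ admits $\alpha\in[-K,K]$ with $d(e^{i\delta\alpha}\xi,Z)\le c_0\delta/4$.*

*Proof.* Take a maximal family $\xi_1,\dots,\xi_p$ with $\hat d(\xi_i,\xi_j)\ge c_0\delta/4$ for $i\ne j$. By comparing volumes in $\mathbb P^{n-1}$, each $i$ has at most $M$ *neighbors* $j$ with $\hat d(\xi_i,\xi_j)<L\delta$, where $M\ge1$ is independent of $\delta$.

Let $K=7ML$. Choose $N\in\mathbb N$ with $K\delta/2\le2\pi/N\le K\delta$, and let $\Gamma$ be the group of $N$-th roots of unity.

Multiply $\xi_1,\xi_2,\dots$ successively by unimodular numbers so that $d(\omega\xi_i,\xi_j)\ge L\delta$ for all $\omega\in\Gamma$ and $j<i$. Only the neighbors impose a condition, and each of them excludes at most $N$ arcs of length at most $\pi L\delta$. Since $MN\pi L\delta\le4\pi^2/7<2\pi$, the choice is possible.

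The set $Z=\bigcup_i\Gamma\xi_i$ is $L\delta$-separated. The remaining property follows from the maximality of the family. ∎

We will use the following theorem.

**Bony's theorem** [Bo69, Théorème 2.1]. *Let $A$ be relatively closed in an open set $\Sigma\subset\mathbb R^N$, and let $V$ be a locally Lipschitz vector field on $\Sigma$. Assume that $V(p)\perp p-y$ whenever $p\in A$ lies on the boundary of an open ball in $\Sigma\setminus A$ with center $y$. Then every integral curve of $V$ that meets $A$ is contained in $A$.*

**Proposition 5.2.** *Let $\mathcal T_\delta$ be as in Proposition 4.1, with $v=0$ and with $Z$ from Lemma 5.1. Let $a'<t_*<b'$, and let $U\subset\mathbb B$ be an open set that meets $\varphi_{t_*,b}(\mathbb S)$. For small $\delta$, every pseudoconvex open set $W\subset\mathbb B$ containing $U\cup\mathcal T_\delta$ contains $\varphi_{t_*,b}(\overline{\mathbb B})$.*

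*Proof.* Put $\Sigma_t=\varphi_{t,b}(\mathbb S)$ and $\Sigma=\bigcup_{a'<t<b'}\Sigma_t$. Since $n\ge2$, the continuity principle shows that a pseudoconvex open set containing $\Sigma_{t_*}$ contains $\varphi_{t_*,b}(\overline{\mathbb B})$.

If the statement is false, there are thus $\delta_k\to0$ and sets $W_k$ as above such that $A_k=\overline{\mathbb B}\setminus W_k$ meets $\Sigma_{t_*}$. We may assume that $A_k\to A$ in the Hausdorff metric. Then $A$ meets $\Sigma_{t_*}$ and misses $U$.

**Claim.** *If $p\in A\cap\Sigma_t$ lies on the boundary of a ball in $\Sigma\setminus A$ with center $y$, then $p-y$ is orthogonal to the complex tangent space of $\Sigma_t$ at $p$.*

Suppose not. After moving $y$ toward $p$, the point $p$ is the only point of $A$ nearest to $y$. Let $p_k$ be a point of $A_k$ nearest to $y$. Then $p_k\to p$.

Write $p_k=\psi_k(\xi_k)$ with $\psi_k=\varphi_{t_k,b}$ and $\xi_k\in\mathbb S$. There are $\theta>0$ and, for large $k$, unit vectors $e_k\perp\xi_k$ such that $\langle D\psi_k(\xi_k)e_k,\,p_k-y\rangle$ is real and at most $-\theta$. Writing $\delta=\delta_k$, put

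$$z_k(\lambda,w)=(1+\delta\lambda)\xi_k+\sqrt\delta\,w\,e_k,$$

$$D_k=\{(\lambda,w)\in\mathbb C^2:\ |\lambda|<M,\ |w|<1,\ \psi_k(z_k(\lambda,w))\in W_k\}.$$

The number $M$ will be chosen independently of $k$. For large $k$, the set $D_k$ is open and pseudoconvex, and $(0,0)\notin D_k$. Define $\rho>0$ by $9\rho^2=\gamma c_0/8$. We exhibit two subsets of $D_k$.

(i) For $\operatorname{Re}w\ge\rho/2$, Taylor's formula gives

$$|\psi_k(z_k)-y|^2-|p_k-y|^2\le-\theta\rho\sqrt\delta+C_g\delta<0.$$

So for large $k$, the set $D_k$ contains $\{|\lambda|<M\}\times\{|w-\rho|\le\rho/2\}$.

(ii) Let $u=u_{\xi_k}$. The flow of $-g$ carries $z_k(\lambda,w)$ to a point $\xi\in\mathbb S$ in the (positive or negative) time

$$\tau=\delta\,\frac{\operatorname{Re}\lambda+|w|^2/2}{\operatorname{Re}q(\xi_k)}+o(\delta).$$

We have $\psi_k(z_k)=\varphi_{t_k+\tau,b}(\xi)$ and $\xi=z_k-\tau g(\xi_k)+o(\delta)$. With the real linear function

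$$\Lambda(\lambda)=\operatorname{Im}\lambda-\frac{\operatorname{Im}u}{\operatorname{Re}u}\operatorname{Re}\lambda,$$

this gives

$$\langle\xi,\xi_k\rangle=1+i\delta\Lambda(\lambda)-\delta\,\frac{u\,|w|^2}{2\operatorname{Re}u}+o(\delta).$$

Let $|\lambda_0|<M-K-1$. Lemma 5.1, applied to $e^{i\delta\Lambda(\lambda_0)}\xi_k$, yields $\lambda_1\in\lambda_0+i[-K,K]$ with

$$d(e^{i\delta\Lambda(\lambda_1)}\xi_k,Z)\le c_0\delta/4.$$

If $|\lambda-\lambda_1|\le\gamma c_0/16$ and $|w|\le3\rho$, then for large $k$

$$d(\xi,e^{i\delta\Lambda(\lambda_1)}\xi_k)\le\delta\Big(\frac{|\lambda-\lambda_1|}\gamma+\frac{|w|^2}{2\gamma}+o(1)\Big)\le\frac{c_0\delta}4.$$

Hence $d(\xi,Z)\le c_0\delta$. So $\psi_k(z_k)\in\mathcal T_\delta$, and $(\lambda,w)\in D_k$.

Let $R(\lambda)$ be the radius of the largest disc centered at $w=\rho$ in the fiber of $D_k$ over $\lambda$. Since $D_k$ is pseudoconvex, the Hartogs function $\phi=\log(2\rho/R)$ is subharmonic on $\{|\lambda|<M\}$. By (i), $\phi\le\log4$. By (ii), $\phi\le0$ on at least the fraction

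$$\kappa=\Big(\frac{\gamma c_0}{16(K+1)}\Big)^2$$

of each disc $\{|\lambda-\lambda_0|<K+1\}$ with $|\lambda_0|<M-K-1$.

By induction, the mean value inequality gives $\phi\le(1-\kappa)^j\log4$ on $\{|\lambda|<M-j(K+1)\}$. Choose $j$ with $(1-\kappa)^j<1/2$, and let $M=j(K+1)+1$. Then $R(0)>\rho$, which means $(0,0)\in D_k$. This contradiction proves the Claim.

For $e\in\mathbb S$, define a smooth vector field on $\Sigma$ by

$$V(\varphi_{t,b}(\xi))=D\varphi_{t,b}(\xi)\,P_\xi e.$$

It is complex tangential to each $\Sigma_t$, so Bony's theorem applies. Thus the nonempty closed set $A'=\{\xi\in\mathbb S:\varphi_{t_*,b}(\xi)\in A\}$ is invariant under the flows $\dot\xi=P_\xi e$.

Consequently, if $\xi\in A'$ and $e\perp\xi$, then $\xi\cos\vartheta+e\sin\vartheta\in A'$ for $0\le\vartheta\le\pi/2$. Starting from one $\xi\in A'$, we first obtain all unit vectors orthogonal to $\xi$, then all $e^{i\alpha}\xi$, and then all of $\mathbb S$. So $\Sigma_{t_*}\subset A$, contradicting $A\cap U=\emptyset$. ∎

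**Proposition 5.3.** *Let $\mathcal X=\mathcal C$ or $\mathcal X=\mathcal M$. For all $h$ in a dense $G_\delta$ subset of $\mathcal X$, the domain $\Omega_0$ is dense, and every domain of holomorphy containing it is $\mathbb C^n$ or some $\Omega_t$.*

*Proof.* Let $\Delta$ be a closed ball with rational center and radius, and let $\Delta'$ be the concentric open ball of twice the radius. Let $t\ge0$ and $r\in(0,1)$ be rational. Denote by $\mathcal O(\Delta,t,r)$ the set of all $h\in\mathcal X$ satisfying one of the following conditions:

1. $\Delta\subset\Omega_t$;
2. $\Omega_0$ meets $\Delta'$, and every domain of holomorphy containing $\Omega_0\cup\Delta'$ contains $f_t(r\overline{\mathbb B})$.

We show that the interior of $\mathcal O(\Delta,t,r)$ is dense. Let $h\in\mathcal X$ be regular. If (1) holds, then $h$ is an interior point by Lemma 2.1 c).

Otherwise $\Delta$ contains a point $f_a(\xi_0)$ with $a\ge t$ and $\xi_0\in\mathbb S$. Choose $b>a$ so close to $a$ that $h$ has a constant value $g$ on $(a,b)$, that $b-a\le\ell(g,0)$, and that $f_{t_*}(\xi_0)\in\Delta'$ for $t_*=(a+b)/2$. Choose $a<a'<t_*<b'<b$ and a neighborhood $U\Subset\mathbb B$ of $\varphi_{t_*,b}(\xi_0)$ with $f_b(\overline U)\subset\Delta'$.

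Form $h^\delta$ with $v=0$ and with $Z$ from Lemma 5.1. If $\mathcal X=\mathcal M$, take instead the constant field $g^Z$, which agrees with it on $[0,b)$. In both cases $h^\delta\in\mathcal X$ and $h^\delta\to h$.

For small $\delta$, Proposition 5.2 applies, $\mathcal T_\delta$ meets $U$, and $f_b^\delta(U)\subset\Delta'$. Proposition 4.1 and Lemma 2.1 b) also give

$$f_b^\delta(\mathcal T_\delta)\subset\Omega_0^\delta,\qquad f_t^\delta(r\overline{\mathbb B})\subset f_b^\delta(\varphi_{t_*,b}(\mathbb B)).$$

Fix such a $\delta$. Then all $\tilde h$ near $h^\delta$ satisfy

$$f_b^\delta(\mathcal T_\delta)\subset\tilde\Omega_0,\qquad\tilde f_t(r\overline{\mathbb B})\subset f_b^\delta(\varphi_{t_*,b}(\mathbb B)).$$

In particular, $\tilde\Omega_0$ meets $\Delta'$. If $\Omega\supset\tilde\Omega_0\cup\Delta'$ is a domain of holomorphy, then $W=(f_b^\delta)^{-1}(\Omega)$ is pseudoconvex and contains $U\cup\mathcal T_\delta$. Proposition 5.2 gives $\tilde f_t(r\overline{\mathbb B})\subset\Omega$. So $\tilde h$ satisfies (2), and $h^\delta$ is an interior point.

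By Baire's theorem, the interiors of all the sets $\mathcal O(\Delta,t,r)$ intersect in a dense $G_\delta$ set. Let $h$ belong to it. Taking $t=0$ shows that $\Omega_0$ is dense.

Let $\Omega\supset\Omega_0$ be a domain of holomorphy, and let $t$ be rational. If $\Omega\not\subset\Omega_t$, choose $\Delta$ containing a point of $\Omega\setminus\Omega_t$ with $\Delta'\subset\Omega$. Then (2) holds for all $r$, and so $\Omega\supset\Omega_t$.

Put $T=\sup\{t:\Omega_t\subset\Omega\}$. If $T=\infty$, then $\Omega=\mathbb C^n$. Otherwise, continuity of $t\mapsto f_t$ gives $\Omega_T\subset\Omega$, and the previous paragraph gives $\Omega\subset\Omega_t$ for all $t>T$.

Along a sequence $t\downarrow T$, the maps $f_t^{-1}:\Omega\to\mathbb B$ converge to a map $\psi$ with $\psi(0)=0$. The maximum principle gives $\psi(\Omega)\subset\mathbb B$. Hence $f_T\circ\psi=\mathrm{id}_\Omega$, and $\Omega=\Omega_T$. ∎

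## 6 Proof of the theorems, Part II (The volume of the slit)

We now take $v=\operatorname{Im}q$. Then $\gamma=1$, so $L$ and $c_0$ depend on $n$ alone. This allows us to iterate the construction.

The flow (4.1) preserves each circle $\{e^{i\alpha}\xi\}$. We decrease $\ell=\ell(g)$ so that, for times up to $\ell$, it changes arc length on these circles by a factor between $1/2$ and $2$.

**Lemma 6.1.** *There is $\kappa=\kappa(n)\in(0,1/2)$ with the following property. Let $h$ be regular with $h_\tau=g$ on $(a,b)$, where $b-a\le\ell(g)$. Let $V\subset\Omega_b\setminus\overline{\Omega_a}$ be open and nonempty. Then every neighborhood of $h$ contains a regular $\tilde h$ with*

$$\tilde h=h\ \text{ on }(b,\infty),\qquad\operatorname{vol}(V\cap\tilde\Omega_0)>2\kappa\operatorname{vol}(V).$$

*Proof.* Take a maximal family of points $\xi_i\in\mathbb S$ with $\hat d(\xi_i,\xi_j)\ge L\delta$ for $i\neq j$. Let $Z_a$ consist of equally spaced points on the circles $\{e^{i\alpha}\xi_i\}$, with gaps between $4L\delta$ and $8L\delta$.

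For $a\le t\le b$, the gaps of $Z_t$ lie between $2L\delta$ and $16L\delta$. So $Z_t$ is $L\delta$-separated, and $d(\xi,Z_t)\le25L\delta$ for every $\xi\in\mathbb S$.

The set $\Xi_t=\{\xi:d(\xi,Z_t)\le c_0\delta\}$ is therefore a disjoint union of $d$-balls, and the concentric balls of radius $25L\delta$ cover $\mathbb S$. Hence there is $\kappa=\kappa(n)$ such that

$$\liminf_{\delta\to0}\mu(\Xi_t\cap O)\ge4\kappa\,\mu(O)\qquad\text{for every open }O\subset\mathbb S.\tag{6.1}$$

Let $J>0$ be the Jacobian of $(\xi,t)\mapsto f_t(\xi)$. The sets $O_{t,y}=\{\xi:f_t(\xi)\in V,\ J(\xi,t)>y\}$ are open, and

$$\operatorname{vol}(V\cap f_b(\mathcal T_\delta))=\int_{a'}^{b'}\int_0^\infty\mu(\Xi_t\cap O_{t,y})\,dy\,dt.$$

By (6.1) and Fatou's lemma, the lower limit as $\delta\to0$ is at least $4\kappa\operatorname{vol}(V\cap\Omega_{b'}\setminus\Omega_{a'})$. This exceeds $2\kappa\operatorname{vol}(V)$ if $a'$ and $b'$ are close to $a$ and $b$.

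Since $f_b^\delta=f_b$, Proposition 4.1 gives $f_b(\mathcal T_\delta)\subset\Omega_0^\delta$. So $h^\delta$ satisfies the required inequality for small $\delta$. By Lemma 2.1 c) and d), it can be replaced by a regular field. ∎

**Proposition 6.2.** *For all $h$ in a dense $G_\delta$ subset of $\mathcal C$, we have $\operatorname{vol}(\mathbb C^n\setminus\Omega_0)=0$.*

*Proof.* Fix $R\in\mathbb N$ and put $\Theta(h)=\operatorname{vol}(R\mathbb B\setminus\Omega_0)$. This function is upper semicontinuous by Lemma 2.1 c). By Baire's theorem, it suffices to show that its infimum on each nonempty open set $\mathcal U$ is $0$.

Let $h\in\mathcal U$ be regular with $\Theta(h)>0$. We will find a regular $\tilde h\in\mathcal U$ with $\Theta(\tilde h)\le(1-\kappa)\Theta(h)$. Iterating this proves the claim.

Let $\mathcal U_0\subset\mathcal U$ be an open neighborhood of $h$ on which $\operatorname{vol}(\Omega_0\setminus\tilde\Omega_0)<\kappa\Theta(h)$. Choose $0=t_0<\dots<t_p$ such that $R\mathbb B\subset\Omega_{t_p}$, the field $h$ has a constant value $g_k$ on $(t_{k-1},t_k)$, and $t_k-t_{k-1}\le\ell(g_k)$. The volumes of the open sets

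$$V_k=R\mathbb B\cap\Omega_{t_k}\setminus\overline{\Omega_{t_{k-1}}}$$

add up to $\Theta(h)$.

We treat these sets in increasing order, starting from $h^0=h$. Suppose that $h^{k-1}\in\mathcal U_{k-1}$ is regular and equals $h$ on $(t_{k-1},\infty)$. Its chain then agrees with $\{f_t\}$ for $t\ge t_{k-1}$.

If $V_k=\emptyset$, change nothing. Otherwise, Lemma 6.1 gives a regular $h^k$ that equals $h$ on $(t_k,\infty)$ and lies in the open set

$$\mathcal U_k=\{\tilde h\in\mathcal U_{k-1}:\operatorname{vol}(V_k\cap\tilde\Omega_0)>2\kappa\operatorname{vol}(V_k)\}.$$

At the end,

$$\Theta(h^p)\le\kappa\Theta(h)+(1-2\kappa)\Theta(h)=(1-\kappa)\Theta(h).\qquad∎$$

## 7 Proof of the theorems, Part III (Conclusion)

The next lemma combines the density argument of [Ia15] with the Baire method for differential inclusions, which goes back to Cellina [Ce80].

**Lemma 7.1.** *The fields with $h_t\in\operatorname{ex}\mathcal M$ for almost every $t$ form a $G_\delta$ subset of $\mathcal C$. The step functions in this set are dense in $\mathcal C$.*

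*Proof.* Such fields are clearly extreme points of $\mathcal C$. Conversely, the midpoint map on the $\sigma$-compact set $\{(g_1,g_2)\in\mathcal M^2:g_1\ne g_2\}$ has a Borel right inverse on its image $\mathcal M\setminus\operatorname{ex}\mathcal M$. So a field with non-extreme values on a set of positive measure is not extreme.

Our set is therefore $\operatorname{ex}\mathcal C$. It is a $G_\delta$ set because $\mathcal C$ is compact, convex and metrizable [Ph01, Proposition 1.3].

By the Krein–Milman theorem, each value of a step function can be approximated by a finite convex combination of extreme points of $\mathcal M$. Switching rapidly between these points approximates the combination in $\mathcal C$. ∎

*Proof of Theorem 1.* Let $\mathcal G\subset\mathcal C$ be the intersection of the dense $G_\delta$ sets from Propositions 5.3 and 6.2 and Lemma 7.1. The map $\pi:\mathcal C\to S^0$, $h\mapsto f_0$, is continuous and surjective. So $\pi(\mathcal G)$ is dense, and its elements satisfy a), b) and c).

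By Proposition 1.2, $\pi^{-1}(\pi(h))=\{h\}$ for every $h\in\mathcal G$. Hence

$$S^0\setminus\pi(\mathcal G)=\pi(\mathcal C\setminus\mathcal G).$$

The right side is a countable union of compact sets, so $\pi(\mathcal G)$ is a $G_\delta$ set. ∎

*Proof of Theorem 2.* Apply the same argument to $\pi:\mathcal M\to S^*$, using Proposition 5.3 with $\mathcal X=\mathcal M$. Here $\Omega_t=e^t\Omega_0$. ∎

## 8 Some remarks

Loewner's equation needs only a circle of vector fields. Theorem 1 shows that Iancu's density theorem is optimal, and thereby identifies the sets that can play this role in $\mathbb C^n$.

**Corollary 8.1.** *Let $\mathcal K\subset\mathcal M$. The Herglotz vector fields with values in $\mathcal K$ generate a dense subset of $S^0$ if and only if $\operatorname{ex}\mathcal M\subset\overline{\mathcal K}$.*

*Proof.* Sufficiency follows from Lemma 7.1.

Conversely, let $\mathcal C'$ be the set of fields with values in the closed convex hull of $\mathcal K$. It is compact by the proof of Lemma 2.1 a), so $\pi(\mathcal C')=S^0$. The fibers of $\pi$ through points of $\mathcal G$ are singletons. Hence $\mathcal G\subset\mathcal C'$, and so $\mathcal C'=\mathcal C$. Thus the closed convex hull of $\mathcal K$ is $\mathcal M$. Milman's converse to the Krein–Milman theorem gives $\operatorname{ex}\mathcal M\subset\overline{\mathcal K}$. ∎

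**Remark 8.2.** Let $f$ be a slit mapping. Every domain of holomorphy $\Omega\ne\mathbb C^n$ containing $f(\mathbb B)$ is biholomorphic to $\mathbb B$, and so carries nonconstant bounded holomorphic functions. Therefore $f(\mathbb B)$ lies in no Fatou–Bieberbach domain, and it meets every closed complex hypersurface of $\mathbb C^n$.

## 9 Two further problems

Proposition 5.2 uses the fact that any two points of $\mathbb S$ can be joined by complex tangential curves. This fails on the Levi-flat faces of the polydisc, for which the questions of [Sch15] were also posed.

**Question 9.1.** Does Theorem 1 a) hold for the polydisc?

A Jordan arc may have Hausdorff dimension $1$, whereas Section 6 gives only measure zero.

**Question 9.2.** Is there a slit mapping whose slit has Hausdorff dimension $2n-1$?
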